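\documentclass[10pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\renewcommand{\P}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{hypo}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the generalized Doeblin theorem]{A short proof of the generalized Doeblin theorem for non-conservative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bansaye, Cloez and Gabriel on the long-time behavior, in total variation, of positive semigroups which need be neither conservative nor homogeneous. The successive Doeblin conditions are merged into a single lower bound that carries almost all of the mass. The harmonic function and the asymptotic profile are both read off this bound, with no auxiliary Markov semigroup and no contraction estimate. The argument also lowers the prefactor in the theorem from $8(2+\alpha)$ to $4\alpha$, and an example on four states shows that it cannot be smaller than $4\alpha-2$.
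\end{abstract}

\keywords{Positive semigroups; non-autonomous evolution; Doeblin's condition; ergodicity}
\subjclass[2020]{Primary 47A35; Secondary 47D06, 35B40, 60J35}

\maketitle
\tableofcontents

\section{Introduction}

A linear population model in a varying environment is described by a positive semigroup $(M_{s,t})_{0\leq s\leq t}$, which sends the distribution $\mu$ of the population at time $s$ to its distribution $\mu M_{s,t}$ at time $t$. Because of births and deaths, the mass $m_{s,t}=M_{s,t}\1$ is not constant. Bansaye, Cloez and Gabriel \cite[Theorem~2.3]{BCG} proved that, under conditions of Doeblin type,
\[
\mu M_{s,t}\approx \mu(h_s)\,\nu(m_{s,t})\,\gamma_t\qquad\text{as }t\to\infty,
\]
with an explicit error in total variation. The initial distribution enters only through the harmonic function $h_s$. The growth is measured with a reference probability $\nu$, and the profile $\gamma_t$ is a probability which is the same for all $\mu$. Our purpose is to give a simpler proof of this theorem.

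The conditions originate in the work of Champagnat and Villemonais on absorbed and penalized Markov processes \cite{CV16,CV18}. The proofs in these papers, in \cite{BCG}, and in the later treatment of random products by Ligonni\`ere \cite{L} follow a common scheme. For each final time $t$ one introduces the Markov operators $f\mapsto M_{r,u}(fm_{u,t})/m_{r,t}$, already used for Feynman--Kac semigroups in \cite{DG}. One shows that they contract the total variation distance, and transfers the contraction to the normalized measures $\mu M_{s,t}/\mu(m_{s,t})$. A second argument then controls ratios of masses and produces $h_s$. In \cite{BCG} a third one turns the resulting errors into an error relative to $\mu(h_s)$. Such auxiliary operators also underlie the extensions with Lyapunov functions \cite{BCGM,DHJ}.

We propagate the lower bound itself, instead of the contraction that it implies. An induction with one displayed inequality yields a time $T\leq t$ and a single measure $\pi$ such that
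\[
\delta_xM_{s,T}\geq m_{s,T}(x)\,\pi\quad\text{for all }x,\qquad \pi(\1)\geq1-\eps,
\]
where $\eps$ is the small quantity that appears in the theorem. Testing this bound on two functions shows that all later masses $m_{s,\tau}$ are proportional to $m_{s,T}$, up to a factor $1+\alpha\eps$. The existence and positivity of $h_s$ and the relative error bound follow at once. Only positivity and the semigroup property are used.

The ingredients have precedents. For stochastic matrices, lower bounds of this kind go back to Doeblin \cite{D}. Chestnut and Lladser \cite[Corollary~2.2]{CL} showed that their missing mass is submultiplicative, and Lemma~\ref{lem:lower} below is a non-conservative counterpart of that fact. Improving a lower bound until it has full mass is also the idea behind the method of Lasota and Yorke \cite{LY} for Markov operators. The way in which \eqref{A1} and \eqref{A2} combine to give the product $c_id_i$ is due to \cite{CV16}, and the formula for $h_s$ as a limit of mass ratios is that of \cite{CV18,BCG}. What is new here, to our knowledge, is that one measure controls both the profile and all future masses, so that the three stages above reduce to one.

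Section~\ref{sec:main} contains the statement and its complete proof. In Section~\ref{sec:example} we test the constant on an example.

\section{Statement and proof}\label{sec:main}

\subsection{Measures and semigroups}

We work in the framework of \cite{BCG}. For a locally compact Hausdorff space $\X$, let $\B_b(\X)$ be the space of bounded Borel functions and $\M(\X)$ the space of finite regular signed Borel measures. We write $\M_+(\X)$ and $\P(\X)$ for the positive measures and the probabilities in $\M(\X)$. If $\mu=\mu_+-\mu_-$ is the Jordan decomposition, then $|\mu|=\mu_++\mu_-$ and $\|\mu\|_\TV=|\mu|(\X)$. In particular, two probabilities which dominate a common positive measure of mass $p$ are at distance at most $2(1-p)$.

Let $(\X_t)_{t\geq0}$ be a family of such spaces. For $0\leq s\leq t$ we are given bounded linear maps $f\mapsto M_{s,t}f$ from $\B_b(\X_t)$ to $\B_b(\X_s)$, and $\mu\mapsto\mu M_{s,t}$ from $\M(\X_s)$ to $\M(\X_t)$. The following is in force throughout.

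\begin{hypo}\label{as:M}
For all $0\leq s\leq u\leq t$, $f\in\B_b(\X_t)$ and $\mu\in\M(\X_s)$,
\[
M_{s,t}f=M_{s,u}(M_{u,t}f)\qquad\text{and}\qquad(\mu M_{s,t})(f)=\mu(M_{s,t}f).
\]
Moreover $M_{s,t}f\geq0$ whenever $f\geq0$, and the function $m_{s,t}:=M_{s,t}\1$ is everywhere strictly positive.
\end{hypo}

Inequalities between functions are pointwise, and test functions $f$ are always bounded and Borel.

\subsection{Coupling constants}

Fix $s\geq0$, $\alpha,\beta\geq1$ and $\nu\in\P(\X_s)$. We recall \cite[Definition~2.2]{BCG}, with the first condition written on test functions.

\begin{defi}\label{def:adm}
An admissible family on $[s,t]$ consists of an integer $N\geq1$, times $s\leq t_0\leq\dots\leq t_N\leq t$, constants $c_i,d_i\in[0,1]$ and probabilities $\nu_i\in\P(\X_{t_i})$ for $1\leq i\leq N$, such that for all $f\geq0$ and $\tau\geq t_N$,
\begin{align}
M_{t_{i-1},t_i}f&\geq c_i\,\nu_i(f)\,m_{t_{i-1},t_i}&&(1\leq i\leq N),\tag{A1}\label{A1}\\
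d_i\,m_{t_i,\tau}&\leq\nu_i(m_{t_i,\tau})&&(1\leq i\leq N-1),\tag{A2}\label{A2}\\
m_{t_N,\tau}&\leq\alpha\,c_N\,\nu_N(m_{t_N,\tau}),\tag{A3}\label{A3}\\
m_{s,\tau}&\leq\beta\,\nu(m_{s,\tau}).\tag{A4}\label{A4}
\end{align}
\end{defi}

To an admissible family we attach the number
\[
\eps=\prod_{i=1}^N(1-c_id_i).
\]
The coupling capacity $C_{\alpha,\beta,\nu}(s,t)\in[0,\infty]$ is the supremum of $-\log\eps$ over the admissible families on $[s,t]$. It is $0$ if there is no such family.

\subsection{The theorem}

\begin{theo}\label{th:main}
Assume that $C_{\alpha,\beta,\nu}(s,t)\to\infty$ as $t\to\infty$. There is a unique function $h_s:\X_s\to[0,\infty)$ for which
\begin{equation}\label{eq:main}
\biggl\|\mu M_{s,t}-\mu(h_s)\,\nu(m_{s,t})\frac{\gamma M_{s_0,t}}{\gamma(m_{s_0,t})}\biggr\|_\TV
\leq4\alpha\,|\mu|(h_s)\,\nu(m_{s,t})\,\e^{-C_{\alpha,\beta,\nu}(s,t)}
\end{equation}
holds for all $\mu\in\M(\X_s)$, all $s_0\in[0,s]$, all non-zero $\gamma\in\M_+(\X_{s_0})$ and all $t$ with $C_{\alpha,\beta,\nu}(s,t)>\log\alpha$. It satisfies $0<h_s\leq\beta$ and $\nu(h_s)=1$. Uniqueness persists if \eqref{eq:main} is required only for large $t$, with any constant in place of $4\alpha$.
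\end{theo}

This contains \cite[Theorem~2.3]{BCG}, where the prefactor is $8(2+\alpha)$ and the condition on $t$ is $C_{\alpha,\beta,\nu}(s,t)\geq\log(4\alpha)$. Two points in the statement deserve a comment.

\begin{Rq}\label{rq:reading}
\upshape
(i) The statement in \cite{BCG} is written for $\gamma\in\M(\X_{s_0})$, but its proof takes $\gamma$ positive and non-zero. This is necessary: Section~\ref{sec:example} shows that the estimate fails for signed $\gamma$.

(ii) As in \cite{BCG}, the definition puts no constraint on $d_N$, although the proof of \cite[Lemma~2.5]{BCG} uses \eqref{A2} for $i=N$ too. We do not use it. Adding this requirement can only decrease $C_{\alpha,\beta,\nu}$, so Theorem~\ref{th:main} covers both readings.
\end{Rq}

\subsection{Proof of Theorem \ref{th:main}}

We first merge the $N$ conditions \eqref{A1} into one.

\begin{lem}[A single lower bound]\label{lem:lower}
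Consider an admissible family on $[s,t]$ and set $T=t_N$. There is a measure $\pi\geq c_N\nu_N$ on $\X_T$ such that $\pi(\1)\geq1-\eps$ and
\begin{equation}\label{eq:lower}
M_{s,T}f\geq\pi(f)\,m_{s,T}\qquad\text{for all }f\geq0.
\end{equation}
\end{lem}

\begin{proof}
Call $\pi\in\M_+(\X_T)$ a \emph{lower bound at time $r$} if \eqref{eq:lower} holds with $r$ in place of $s$. By \eqref{A1}, $c_N\nu_N$ is a lower bound at time $t_{N-1}$.

Let $\pi$ be a lower bound at time $t_i$, with $1\leq i\leq N-1$, and let $\theta$ be the probability $\nu_iM_{t_i,T}/\nu_i(m_{t_i,T})$. For $f\geq0$, the function $u=M_{t_i,T}f-\pi(f)\,m_{t_i,T}$ is non-negative and $\nu_i(u)=(\theta-\pi)(f)\,\nu_i(m_{t_i,T})$. Hence $\theta\geq\pi$, and
\begin{align*}
M_{t_{i-1},T}f-\pi(f)\,m_{t_{i-1},T}=M_{t_{i-1},t_i}u
&\geq c_i\,(\theta-\pi)(f)\,\nu_i(m_{t_i,T})\,m_{t_{i-1},t_i}\\
&\geq c_id_i\,(\theta-\pi)(f)\,m_{t_{i-1},T}.
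\end{align*}
The first inequality is \eqref{A1} for $u$. The second comes from applying $M_{t_{i-1},t_i}$ to \eqref{A2} with $\tau=T$. Thus $\pi'=\pi+c_id_i(\theta-\pi)\geq\pi$ is a lower bound at time $t_{i-1}$, and $1-\pi'(\1)=(1-c_id_i)(1-\pi(\1))$.

After $N-1$ steps we have a lower bound $\pi\geq c_N\nu_N$ at time $t_0$ with $1-\pi(\1)=(1-c_N)\prod_{i<N}(1-c_id_i)\leq\eps$. Applying $M_{s,t_0}$ gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take an admissible family on some interval $[s,t]$, let $T$ and $\pi$ be as in the lemma, and set $q=1+\alpha\eps$. For $\tau\geq T$ put $a_\tau=\pi(m_{T,\tau})$. Since $\pi\geq c_N\nu_N$, condition \eqref{A3} gives $0<m_{T,\tau}\leq\alpha a_\tau$. We apply \eqref{eq:lower} to $f=m_{T,\tau}$ and to $f=\alpha a_\tau\1-m_{T,\tau}$, and obtain
\begin{equation}\label{eq:mass}
a_\tau\,m_{s,T}\leq m_{s,\tau}\leq\bigl(1+\alpha(1-\pi(\1))\bigr)\,a_\tau\,m_{s,T}\leq q\,a_\tau\,m_{s,T}.
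\end{equation}

\smallskip
\emph{The harmonic function.}
Let $H_\tau=m_{s,\tau}/\nu(m_{s,\tau})$. By \eqref{eq:mass} and its integral against $\nu$, we have $q^{-1}H_T\leq H_\tau\leq qH_T$ for $\tau\geq T$. Hence $|\log H_\tau-\log H_{\tau'}|\leq2\log q$ for $\tau,\tau'\geq t$. By assumption, $t$ and the family can be chosen with $q$ arbitrarily close to $1$. So $\log H_\tau$ converges uniformly as $\tau\to\infty$, and $H_\tau$ tends to a Borel function $h_s>0$. From \eqref{A4} we get $h_s\leq\beta$, and $\nu(h_s)=1$ by dominated convergence. Moreover, for every $t$ and every admissible family on $[s,t]$,
\begin{equation}\label{eq:h}
q^{-2}h_s\leq H_t\leq q^2h_s.
\end{equation}

\smallskip
\emph{The estimate.}
By the Jordan decomposition, it suffices to prove \eqref{eq:main} for non-zero $\mu\geq0$. Write $\Phi(\mu)=\mu M_{s,t}/\mu(m_{s,t})$. Using \eqref{eq:lower} and then \eqref{eq:mass},
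\[
\Phi(\mu)\geq\frac{\mu(m_{s,T})}{\mu(m_{s,t})}\,\pi M_{T,t}\geq\frac{\pi M_{T,t}}{q\,a_t}.
\]
The last measure has mass $1/q$ and does not depend on $\mu$. It therefore also lies below $\gamma_t:=\Phi(\gamma M_{s_0,s})=\gamma M_{s_0,t}/\gamma(m_{s_0,t})$, so that $\|\Phi(\mu)-\gamma_t\|_\TV\leq2(1-1/q)$. The left-hand side of \eqref{eq:main}, divided by $\nu(m_{s,t})$, equals
\begin{equation}\label{eq:split}
\bigl\|\mu(H_t)\,\Phi(\mu)-\mu(h_s)\,\gamma_t\bigr\|_\TV\leq\mu(|H_t-h_s|)+2(1-1/q)\,\mu(h_s).
\end{equation}
By \eqref{eq:h}, $|H_t-h_s|\leq(q^2-1)h_s$. The right-hand side of \eqref{eq:split} is thus at most $(q-1)(q+1+2/q)\,\mu(h_s)$, which is at most $4\alpha\eps\,\mu(h_s)$ when $q\leq2$. If $C_{\alpha,\beta,\nu}(s,t)>\log\alpha\geq0$, there are admissible families on $[s,t]$ with $q\leq2$, and the infimum of $\eps$ over them is $\e^{-C_{\alpha,\beta,\nu}(s,t)}$. This proves \eqref{eq:main}.

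\smallskip
\emph{Uniqueness.}
Suppose that $\widetilde h$ satisfies \eqref{eq:main} for large $t$, with a constant $K$ in place of $4\alpha$. Taking $\mu=\delta_x$ and comparing total masses gives $|H_t(x)-\widetilde h(x)|\leq K\,\widetilde h(x)\,\e^{-C_{\alpha,\beta,\nu}(s,t)}\to0$. Hence $\widetilde h=h_s$.
\end{proof}

\begin{Rq}[A bound without threshold]
\upshape
Suppose only that $[s,t]$ carries an admissible family. Then $H_t,h_s\leq\beta$, so \eqref{eq:h} gives $|H_t-h_s|\leq(1-q^{-2})\beta\leq2\alpha\beta\eps$. By \eqref{eq:split}, the left-hand side of \eqref{eq:main} is at most
\[
4\alpha\beta\,\|\mu\|_\TV\,\nu(m_{s,t})\,\e^{-C_{\alpha,\beta,\nu}(s,t)}.
\]
If \eqref{A2} is also required for $i=N$, the induction of Lemma~\ref{lem:lower} can be run with $t$ in place of $T$, starting from $\pi=0$ at time $t_N$. It gives $\|\Phi(\mu)-\gamma_t\|_\TV\leq2\eps$, and $4\alpha\beta$ becomes $2(1+\alpha)\beta$. For such $t$, this recovers the complementary bound stated after Theorem~2.3 in \cite{BCG}.
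\end{Rq}

\section{An example on four states}\label{sec:example}

This section is not needed for the proof. We show that, with Definition~\ref{def:adm} as stated, the constant in \eqref{eq:main} is nearly optimal.

Let $\X_t=\{0,1,2,3\}$, $\beta=\alpha>1$ and $0<\eps\leq1-1/\alpha$. Put $a=\alpha(1-\eps)\geq1$ and $b=1-\eps+\eps a$. With $v=(1,a,a,1)$ and $w=(1,1/a,1/a,a)$, define
\[
\delta_xK_1=(1-\eps)\delta_0+\eps\delta_x,\qquad\delta_xK_2=v(x)\,\delta_x,\qquad\delta_xK_3=w(x)\,\delta_0.
\]
Let $M_{s,t}$ be the ordered product of the $K_n$ with $n\in\{1,2,3\}\cap(s,t]$, an empty product being the identity. We take $s=s_0=0$ and $\nu=\delta_3$.

The functions $m_{0,\tau}$ and $m_{1,\tau}$ take their values in $[1,a]$. Therefore the family
\[
N=1,\quad t_0=0,\quad t_1=1,\quad c_1=1-\eps,\quad d_1=1,\quad\nu_1=\delta_0
\]
is admissible on $[0,2]$, and $\e^{-C_{\alpha,\beta,\nu}(0,2)}\leq\eps$. Choosing instead $t_1=3$ and $c_1=1$ shows that $C_{\alpha,\beta,\nu}(0,t)=\infty$ for $t\geq3$, so Theorem~\ref{th:main} applies.

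We have $m_{0,2}=(1,b,b,1)$ and $m_{0,\tau}=(1,1,1,b)$ for $\tau\geq3$, whence $\nu(m_{0,2})=1$ and $h_0(1)=1/b$. For $\mu=\delta_1$, $\gamma=\delta_2$ and $t=2$, the left-hand side of \eqref{eq:main} divided by $\mu(h_0)\,\nu(m_{0,2})$ is
\begin{align*}
\Bigl\|b\bigl((1-\eps)\delta_0+\eps a\,\delta_1\bigr)-b^{-1}\bigl((1-\eps)\delta_0+\eps a\,\delta_2\bigr)\Bigr\|_\TV
&=(1-\eps)(b-b^{-1})+\eps a\,(b+b^{-1})\\
&=(4\alpha-2)\,\eps+O(\eps^2)
\end{align*}
as $\eps\to0$. So $4\alpha$ cannot be replaced by a constant smaller than $4\alpha-2$, even if the threshold $\log\alpha$ is raised.

Finally, the signed measure $\gamma=\delta_0+k(\delta_1-\delta_2)$ satisfies $\gamma(m_{0,2})=1$ and $\|\gamma M_{0,2}\|_\TV=1+2k\eps a$ for every $k>0$. The left-hand side of \eqref{eq:main} is then unbounded in $k$, while the right-hand side does not depend on $k$. This justifies Remark~\ref{rq:reading}(i).

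\end{document}
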